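# A short proof that commutative post-Lie structures on nilpotent stem Lie algebras are complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burde, Dekimpe and Moens proved that, in every commutative post-Lie structure on a nilpotent Lie algebra $\mathfrak g$ with $Z(\mathfrak g)\subseteq[\mathfrak g,\mathfrak g]$, all multiplication operators are nilpotent. We derive this directly from the axioms by a short calculation, with no weight spaces and no extension of scalars. The proof works in any dimension and gives $L_x^{c+4}=0$, where $c$ is the nilpotency class. As an application, we prove their conjecture that all such structures on free-nilpotent Lie algebras of class at least three are central.

## 1. Introduction

A *commutative post-Lie algebra structure*, or *CPA-structure*, on a Lie algebra $\mathfrak g$ is a commutative bilinear product $(a,b)\mapsto ab$ satisfying

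$$a(bz)=b(az)+[a,b]\,z, \tag{1}$$

$$z\,[a,b]=[za,b]+[a,zb]. \tag{2}$$

Write $L_x$ for the operator $a\mapsto xa$. The structure is *complete* if every $L_x$ is nilpotent, and *central* if all products lie in the centre $Z(\mathfrak g)$. A Lie algebra is *stem* if $Z(\mathfrak g)\subseteq[\mathfrak g,\mathfrak g]$.

### Previous results

Burde and Dekimpe [BD] proved completeness for non-abelian two-generated nilpotent Lie algebras, and asked about the general case. The answer is the main theorem of [BDM].

**Theorem** (Burde–Dekimpe–Moens [BDM, Theorem 3.6 and Remark 3.7]). *Every CPA-structure on a finite-dimensional nilpotent stem Lie algebra over a field of characteristic different from $2$ is complete.*

Their proof is the only one I know of. It passes to the algebraic closure and invokes the weight space decomposition for a nilpotent Lie algebra of derivations. One lemma controls products of weight spaces, and a second places $[\mathfrak g,\mathfrak g]$ in the zero weight space. A final argument with opposite weights excludes nonzero weights.

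The same paper shows, in characteristic zero, that all CPA-structures on the free-nilpotent Lie algebra $F_{3,c}$ of rank $3$ and class $c\ge3$ are central [BDM, Theorem 4.3]. That proof uses a Gröbner basis computation and a theorem of Remeslennikov and Stöhr [RS]. The statement for every rank $r\ge 2$ is posed as [BDM, Conjecture 4.9]; see also [BE, Section 2].

Recently Abdelwahab, Abdurasulov and Kaygorodov [AAK, Proposition 3] found the identity $(xy)[a,b]=0$ for complex CPA-structures. They verify it as a linear combination of 22 instances of the axioms, and apply it to perfect Lie algebras and to classification in low dimensions. Step 1 below is their identity with $x=y$. We prove it from scratch, by a shorter calculation.

### What is new

Our main contribution is an elementary proof of the completeness theorem. It yields a stronger statement at no extra cost.

**Theorem A.** *Let $\mathfrak g$ be a stem Lie algebra, of any dimension, over a field of characteristic different from $2$, with a CPA-structure. If $x\in\mathfrak g$ and $(\operatorname{ad}x)^n$ vanishes on $[\mathfrak g,\mathfrak g]$, then $L_x^{n+5}=0$.*

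*In particular, if $\mathfrak g$ is nilpotent of class $c$, then $L_x^{c+4}=0$ for all $x$, so the structure is complete.*

Section 2 contains the whole proof. It uses no outside result, not even from linear algebra. The statement for a single element $x$, the extension to infinite dimension and the bound in terms of $c$ all go beyond [BDM].

In Section 4 we also prove the conjecture of [BDM]. This replaces the computer-assisted proof of their second theorem.

**Theorem B.** *Over a field of characteristic zero, every CPA-structure on $F_{r,c}$ with $r\ge2$ and $c\ge3$ is central.*

## 2. Proof of Theorem A

Put $C=[\mathfrak g,\mathfrak g]$. By (2), every $L_x$ preserves $C$. Summing (1) over cyclic permutations of its arguments gives

$$x[a,b]+a[b,x]+b[x,a]=0. \tag{3}$$

Setting $a=z=x$ in (1) gives

$$L_x^2=L_{xx}+L_x\operatorname{ad}x. \tag{4}$$

**Step 1: $L_{xx}$ vanishes on $C$, for every $x$.**

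By (4), $b(xx)=(xb)x+x[b,x]$. Multiply by $a$ and apply (1) to each term on the right:

$$a\bigl(b(xx)\bigr)=(xb)(xa)+x[a,xb]+x\bigl(a[b,x]\bigr)+[a,x]\,[b,x].$$

The first and last terms on the right are symmetric in $a$ and $b$. Subtract the same equation with $a$ and $b$ exchanged. Using (1), (2) and (3) in turn, we get

$$
\begin{aligned}
{[a,b]}\,(xx)&=x\bigl([a,xb]+[xa,b]+a[b,x]+b[x,a]\bigr)\\
&=x\bigl(x[a,b]+a[b,x]+b[x,a]\bigr)=0.
\end{aligned}
$$

By (2), this can also be written as

$$[L_{xx}\,a,\,b]=-[a,\,L_{xx}\,b]\qquad\text{for all }x,a,b. \tag{5}$$

**Step 2: $L_x^4$ maps $\mathfrak g$ into $C$.**

Let $p=xx$. Step 1 gives $L_p\operatorname{ad}p=0$, so $L_p^2=L_{pp}$ by (4). Hence (5) applies both to $L_p$ and to $L_p^2$. Using it twice for $L_p$, and then once for $L_p^2$, gives

$$[L_p^2a,\,b]=[a,\,L_p^2b]=-[L_p^2a,\,b].$$

Since $2\neq0$, it follows that $L_p^2\,\mathfrak g\subseteq Z(\mathfrak g)\subseteq C$. By (4), $L_x^2$ and $L_p$ induce the same operator on $\mathfrak g/C$. Therefore $L_x^4\,\mathfrak g\subseteq C$.

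**Step 3: conclusion.**

By (4) and Step 1, $L_x^2=L_x\operatorname{ad}x$ on $C$. Since $\operatorname{ad}x$ preserves $C$, induction gives $L_x^{n+1}=L_x(\operatorname{ad}x)^n$ on $C$. Thus

$$L_x^{n+5}\,\mathfrak g\subseteq L_x^{n+1}C=L_x(\operatorname{ad}x)^nC=0.$$

If $\mathfrak g$ is nilpotent of class $c$, take $n=c-1$. $\qquad\blacksquare$

## 3. The hypotheses and the exponent

The stem condition and the assumption $2\ne0$ are each used once, in Step 2. Neither can be dropped [BDM, Remarks 3.7 and 3.8].

The exponent $c+4$ is within $2$ of the best possible for every $c\ge2$. Let $K$ be the ground field, and let $M$ be the free module over $K[t]/(t^c)$ with basis $u,v$. Make $\mathfrak g=Kx\oplus M$ a Lie algebra by setting $[x,m]=tm$ and $[M,M]=0$. It is nilpotent of class $c$. It is stem, because $Z(\mathfrak g)=t^{c-1}M\subseteq tM=[\mathfrak g,\mathfrak g]$.

Let $\delta$ be the module endomorphism of $M$ with $\delta u=v$ and $\delta v=tv$. Define

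$$xx=u,\qquad xm=mx=\delta m,\qquad mm'=0\qquad(m,m'\in M).$$

Axiom (1) reduces to $\delta^2=\delta t$, and axiom (2) reduces to $\delta t=t\delta$. Both hold, so this is a CPA-structure. It satisfies $L_x^{c+1}x=\delta^cu=t^{c-1}v\ne0$.

## 4. Application to free-nilpotent Lie algebras

In this section the field has characteristic zero and $V$ is a vector space of finite dimension $r\ge2$. We realise the free Lie algebra $F=\bigoplus_{n\ge1}F_n$ on $V$ inside the tensor algebra. Thus $F_n\subseteq V^{\otimes n}$, with $F_1=V$ and $F_2=\Lambda^2V$.

### Linear equations in $F$

For $a_i\in V$ and $w_i\in F_n$ we have $[a_i,w_i]=a_i\otimes w_i-w_i\otimes a_i$. Hence

$$\sum_i[a_i,w_i]=0\iff\sum_i a_i\otimes w_i\ \text{ is fixed by cyclic permutation of its } n+1 \text{ factors}. \tag{6}$$

This link with cyclic tensors is classical; compare [K].

For $n=2$, the tensor in (6) is skew in its last two factors, so it is cyclically invariant exactly when it is alternating. The kernel of the bracket map $V\otimes F_2\to F_3$ is therefore $\Lambda^3V$. It is spanned by the elements $a\otimes[b,d]+b\otimes[d,a]+d\otimes[a,b]$.

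**Lemma.** *Let $x,y\in V$ be linearly independent.*

*(a) If $u,v\in F_2$ and $[x,u]+[y,v]=0$, then $u=v=0$.*

*(b) If $n\ge2$ and $u,v,w\in F_n$ satisfy $[x,u]+[y,v]=0$ and $[x,v]+[y,w]=0$, then $u=v=w=0$.*

*Proof.* (a) Let $W$ be the span of $x$ and $y$. The tensor $x\otimes u+y\otimes v$ is alternating and lies in $W\otimes V\otimes V$. Permuting its factors shows that it lies in $\Lambda^3W=0$.

(b) Consider the tensor

$$
\begin{aligned}
S&=x\otimes(x\otimes u+y\otimes v)+y\otimes(x\otimes v+y\otimes w)\\
&=x\otimes x\otimes u+(x\otimes y+y\otimes x)\otimes v+y\otimes y\otimes w.
\end{aligned}
$$

By the first line and (6), $S$ is fixed by the cycle $(2\ 3\ \cdots\ n+2)$. By the second line, it is fixed by the transposition $(1\ 2)$. These permutations generate the symmetric group, so $S$ is a symmetric tensor.

The tensors $x\otimes x$, $x\otimes y+y\otimes x$ and $y\otimes y$ are linearly independent, so $u,v,w$ are symmetric too. Symmetrisation fixes symmetric tensors and kills commutators. Hence $u=v=w=0$. $\qquad\blacksquare$

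### Proof of Theorem B

Let $\mathfrak f=F_{r,c}=F_1\oplus\dots\oplus F_c$, with $c\ge3$, carry a CPA-structure. Write $z_n$ for the component of degree $n$ of $z\in\mathfrak f$, and put $\mathfrak f^n=\bigoplus_{n\le k\le c}F_k$. These ideals form the lower central series, so every $L_z$ preserves them. Brackets of total degree at most $c$ are the same in $\mathfrak f$ as in $F$.

**Claim 1: $\mathfrak f\cdot\mathfrak f\subseteq\mathfrak f^2$.**

Let $x\in V$, $p=xx$ and $y=p_1$. By polarisation, it suffices to show that $y=0$. Suppose that $y\neq 0$.

By (5) and Step 1 of Section 2, the image of $L_p$ centralises $\mathfrak f^2$. No nonzero element of $V$ centralises $F_2$, and $c\ge3$, so this image lies in $\mathfrak f^2$. In particular, $xp$ and $pp$ lie in $\mathfrak f^2$.

If $y=\lambda x$, then $0=(xp)_1=\lambda^2x$, contradicting $y\ne0$. So $x$ and $y$ are linearly independent. By (5), $[xp,p]+[x,pp]=0$. Part (a) of the Lemma, applied to the component of degree $3$ of this equation, gives $xp\in\mathfrak f^3$.

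Put $w=[x,p]$. By (2), $xw=[x,xp]\in\mathfrak f^4$. Since $L_x^2=L_x\operatorname{ad}x$ on $\mathfrak f^2$, we also have

$$x(xw)=x[x,w]=[p,w]+[x,xw].$$

Hence $[p,w]\in\mathfrak f^4$. But its component of degree $3$ is $[y,[x,y]]\ne0$. This contradiction proves the claim.

**Claim 2: $\mathfrak f\cdot\mathfrak f^2\subseteq\mathfrak f^4$.**

By Claim 1 and (2), $\mathfrak f\cdot\mathfrak f^k\subseteq\mathfrak f^{k+1}$ for all $k$. Then (1) gives $\mathfrak f^2\cdot\mathfrak f^2\subseteq\mathfrak f^4$. It remains to treat $V\cdot F_2$.

For any symmetric bilinear map $s\colon V\times V\to F_2$, define $\tau_s\in\operatorname{End}(F_3)$ by

$$\tau_s[a,[b,d]]=[b,s(a,d)]-[d,s(a,b)]\qquad(a,b,d\in V).$$

This is well defined, because the right side is skew in $b,d$ and its cyclic sum over $a,b,d$ vanishes.

The map $s\mapsto\operatorname{tr}\tau_s$ is a $GL(V)$-invariant linear form on $\operatorname{Hom}(S^2V,\Lambda^2V)$. Under the trace pairing, it corresponds to a $GL(V)$-equivariant map $\Lambda^2V\to S^2V$. These two modules are irreducible and non-isomorphic, so that map is zero. Thus $\operatorname{tr}\tau_s=0$ for every $s$.

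Now take $s(a,b)=(ab)_2$ and $\tau=\tau_s$, and compute modulo $\mathfrak f^4$. By (2), $aw\equiv\tau[a,w]$ for all $a\in V$ and $w\in F_2$. Hence, by (1),

$$
\begin{aligned}
\tau[a,[b,d]]\equiv a[b,d]&=b(ad)-d(ab)\\
&\equiv\tau[b,s(a,d)]-\tau[d,s(a,b)]=\tau^2[a,[b,d]].
\end{aligned}
$$

So $\tau$ is an idempotent of trace zero. In characteristic zero this forces $\tau=0$, which proves the claim.

**Claim 3: if $\mathfrak f\cdot\mathfrak f\subseteq\mathfrak f^n$ with $2\le n<c$, then $\mathfrak f\cdot\mathfrak f\subseteq\mathfrak f^{n+1}$.**

We first check that $\mathfrak f\cdot\mathfrak f^2\subseteq\mathfrak f^{n+2}$. For $n=2$ this is Claim 2. For $n\ge3$, axiom (2) gives $\mathfrak f\cdot\mathfrak f^k\subseteq\mathfrak f^{k+n-1}$, and then (1) gives

$$\mathfrak f^2\cdot\mathfrak f\subseteq\mathfrak f\cdot(\mathfrak f\cdot\mathfrak f)\subseteq\mathfrak f^{2n-1}\subseteq\mathfrak f^{n+2}.$$

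Let $x,y\in V$ be linearly independent. The elements

$$y[x,y]=[xy,y]+[x,yy]\qquad\text{and}\qquad x[x,y]=[xx,y]+[x,xy]$$

lie in $\mathfrak f^{n+2}$, so their components of degree $n+1\le c$ vanish. This gives the two equations in part (b) of the Lemma, with

$$u=(yy)_n,\qquad v=-(xy)_n,\qquad w=(xx)_n.$$

Hence $(xx)_n=0$ for every $x\in V$. By polarisation, $V\cdot V\subseteq\mathfrak f^{n+1}$. Together with $\mathfrak f\cdot\mathfrak f^2\subseteq\mathfrak f^{n+2}$, this proves the claim.

Claims 1 and 3 give $\mathfrak f\cdot\mathfrak f\subseteq\mathfrak f^c\subseteq Z(\mathfrak f)$. $\qquad\blacksquare$
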